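\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cn}{cn}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Betti numbers of binomial edge ideals]{A Hochster type formula for the Betti numbers of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

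\begin{abstract}
Let $J_G\subseteq S$ be the binomial edge ideal of an arbitrary graph $G$ over an arbitrary field. We construct an explicit free resolution of $S/J_G$ and deduce a formula for all multigraded Betti numbers in terms of the reduced homology of cell complexes built from the induced subgraphs of $G$. This yields, for every graph, combinatorial formulas for the whole quadratic strand and for the graded numbers of first syzygies of $J_G$. We also prove that $\beta_{i,j}(S/J_G)=0$ for $j>(\ell-1)i$, where $\ell\geq 3$ bounds the lengths of the induced cycles of $G$. The quadratic strand never depends on the field, whereas every later strand can.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The binomial edge ideal of a graph goes back to two independent papers, one by Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and one by Ohtani \cite{O}. Fix a field $\KK$ and put $S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$. For a graph $G$ on $[n]$, this ideal is
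\[
J_G=(f_{uv}:\{u,v\}\in E(G)),\qquad f_{uv}=x_uy_v-x_vy_u.
\]

Much of the work on these ideals aims at reading the Betti table of $S/J_G$, or a part of it, from $G$. For squarefree monomial ideals such questions are approached through two formulas of Hochster, one for local cohomology and one for Betti numbers, see \cite{Ho}. A counterpart of the first was given by \`Alvarez Montaner \cite{A}. Rouzbahani Malayeri, Saeedi Madani and Kiani used it to prove that, for $n\geq4$, one has $\depth S/J_G=4$ exactly when $G$ is a join $G'*2K_1$ \cite{RSK}, and they continued this study in \cite{RSK2}. Local cohomology, however, gives direct access only to the corners of the Betti table.

To our knowledge, no counterpart of the second formula has been available. Complete Betti tables are known for special families, including cycles \cite{ZZ} and complete bipartite graphs \cite{SZ}. Kumar and Sarkar \cite{KS} described the effect of taking a cone, and Peeva \cite{P} proved that for closed graphs the Betti numbers agree with those of the initial ideal. Jayanthan, Kumar and Sarkar \cite{JKS} found the first syzygies for trees and unicyclic graphs. For arbitrary graphs, the linear strand was computed by Herzog, Kiani and Saeedi Madani \cite{HKS}.

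Our main result, Theorem~\ref{hochster}, is such a formula for every graph and every field. Betti numbers occur only in multidegrees $a\in\{0,1,2\}^n$. If $A$ and $B$ are the sets of coordinates of $a$ equal to $1$ and $2$, then
\[
\beta_{i,a}(S/J_G)=\sum_{\kappa}\dim_\KK\widetilde H_{i-|B|-1}(\Gamma_\kappa(A,B);\KK).
\]
Each $\Gamma_\kappa(A,B)$ is a union of simplices, glued according to how the induced subgraph on $A\cup B$ falls apart when vertices are deleted. We use the formula to compute the next row and the next column of the Betti table of every graph, and to bound the degrees of all syzygies. The depth four theorem of \cite{RSK} turns out to concern the last possible entry of that row.

Section~\ref{prel} contains notation and two elementary lemmas. In Section~\ref{formula} we define the complexes $\Gamma_\kappa(A,B)$, construct a free resolution of $S/J_G$ (Theorem~\ref{resolution}), and derive the formula.

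Section~\ref{topology} studies the homology and the fundamental groups of these complexes.

In Section~\ref{strand} we show that the quadratic strand counts the classes of positions in a puzzle played on the complement of $G$ (Theorem~\ref{quadratic}).

In Section~\ref{syz} we determine all the numbers $\beta_{2,j}$ (Theorem~\ref{second}) and prove that the degrees of the syzygies grow at most linearly, at a rate governed by the longest induced cycle (Theorem~\ref{degrees}). Finally, Betti numbers of binomial edge ideals are known to depend on the field \cite[Example~7.6]{BMS}, and Theorem~\ref{field} identifies exactly the strands in which this can happen.

\section{Preliminaries}\label{prel}
Here we collect the notation and the known results that we need. Graphs are finite and simple, and a connected component is identified with its vertex set. For $W\subseteq[n]$, we write $G[W]$ for the induced subgraph on $W$, and $N[W]$ for the set of vertices which lie in $W$ or have a neighbor in $W$. We put $N(W)=N[W]\setminus W$ and $G-W=G[[n]\setminus W]$. The complement of $G$ is $\overline G$. The join $G_1*G_2$ arises from the disjoint union by adding all edges between the two graphs. The number of $m$-cliques of $G$ is $k_m(G)$, and $C_m$ is the cycle of length $m$.

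We grade $S$ by $\NN^n$, giving $x_v$ and $y_v$ the unit vector $\varepsilon_v$ as degree, and set $\one_W=\sum_{v\in W}\varepsilon_v$ and $|a|=\sum_v a_v$. We abbreviate
\[
\beta_{i,a}(G)=\dim_\KK\Tor_i^S(S/J_G,\KK)_a,\qquad \beta_{i,j}(G)=\sum_{|a|=j}\beta_{i,a}(G).
\]
The numbers $\beta_{i,i+j}(G)$ form the \emph{$j$-th strand}, called linear for $j=1$ and quadratic for $j=2$. The following facts will be used in the applications.
\begin{itemize}
\item[(F1)] If $G$ is complete and $i\geq1$, then $\beta_{i,a}(G)=i$ when $a=\one_A$ with $|A|=i+1$, and $\beta_{i,a}(G)=0$ otherwise. This is the Eagon--Northcott resolution \cite[Section~A2.6]{Ei}.
\item[(F2)] $\beta_{i,i+1}(G)=i\,k_{i+1}(G)$ for every graph $G$ \cite{HKS}.
\item[(F3)] $\beta_{2,m}(C_m)=m-1$ for $m\geq5$ \cite{ZZ,JKS}.
\end{itemize}

For $W\subseteq[n]$, let $R_W$ be the polynomial ring with two variables $s_C,t_C$ for each component $C$ of $G[W]$. We write $s_v=s_C$ and $t_v=t_C$ when $v\in C$. An inclusion $W\subseteq W'$ gives a homomorphism $R_W\to R_{W'}$ with $s_v\mapsto s_v$ and $t_v\mapsto t_v$. If $a\in\NN^n$ is supported inside $W$, then $R_W[a]$ denotes the space of forms having degree $\sum_{v\in C}a_v$ in $s_C,t_C$ for every $C$.

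The first lemma is a standard description of the graded pieces of $S/J_G$.

\begin{Lemma}\label{pieces}
If the support of $a$ is exactly $W$, then the substitution $x_v\mapsto s_v$, $y_v\mapsto t_v$ induces an isomorphism $(S/J_G)_a\cong R_W[a]$.
\end{Lemma}
\begin{proof}
The map $S_a\to R_W[a]$ is onto and kills $(J_G)_a$. Its kernel is spanned by differences of monomials with the same image. View a monomial as a filling by letters $x,y$ of $a_v$ slots at each vertex $v$. Exchanging two slots at equal or adjacent vertices does not change it modulo $J_G$. Since every vertex of $W$ has a slot, these exchanges generate all permutations of the slots over each component. So monomials with the same image are congruent.
\end{proof}

For $c,d\geq0$, the substitution $x\mapsto s$, $y\mapsto t$ gives a sequence
\begin{equation}\label{CG}
\begin{split}
0\to\KK[x,y]_{c-1}\otimes\KK[s,t]_{d-1}&\xrightarrow{\,xt-ys\,}\KK[x,y]_c\otimes\KK[s,t]_d\\
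&\longrightarrow\KK[s,t]_{c+d}\to0,
\end{split}
\end{equation}
which is exact by a dimension count. The complexes in the next lemma belong to the Buchsbaum--Rim family \cite[Section~A2.6]{Ei}; we include a direct proof.

\begin{Lemma}\label{koszul}
Let $C$ be a finite set, $c\in\NN^C$ and $d\geq|C|$. Let $\LL(C,c,d)$ be the part of the Koszul complex on the forms $x_vt-y_vs$, $v\in C$, which has degree $c_v$ in $x_v,y_v$ for each $v$ and degree $d$ in $s,t$. Then $\LL(C,c,d)$ has homology only in degree zero, and the substitution $x_v\mapsto s$, $y_v\mapsto t$ identifies this homology with $\KK[s,t]_{d+|c|}$.
\end{Lemma}
\begin{proof}
We use induction on $|C|$, the empty case being trivial. Denote the Koszul generators by $\theta_w$, and fix $v\in C$. Sending $x_v,y_v,\theta_v$ to $s,t,0$ defines a chain map to $\LL(C\setminus\{v\},c,d+c_v)$. Filter both complexes by the number $r$ of factors $\theta_w$ with $w\neq v$. On each graded piece the map is a quasi-isomorphism, by \eqref{CG} in the degrees $c_v$ and $d-r\geq0$.
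\end{proof}

\section{Hochster type formula for the Betti numbers}\label{formula}
We begin this section with the spaces that appear in the formula.

\begin{Definition}\label{gamma}
Let $A,B\subseteq[n]$ be disjoint and put $Z=A\cup B$. For $T\subseteq Z$ and $X,X'\subseteq A$, write $X\sim_TX'$ if $X\cap T=X'\cap T$ and
\[
|X\cap C|=|X'\cap C|\quad\text{for every component $C$ of $G[Z]-T$.}
\]
This implies $X\sim_{T'}X'$ for all $T'\subseteq T$. Let $\kappa$ be an equivalence class of $\sim_\emptyset$. For each $X\in\kappa$ take a copy $\Delta_X$ of the simplex with vertex set $Z$, and identify the faces $T$ of $\Delta_X$ and $\Delta_{X'}$ whenever $X\sim_TX'$. The resulting regular cell complex is $\Gamma_\kappa(A,B)$.
\end{Definition}

The cells are the pairs $(T,[X])$, where $T\neq\emptyset$ and $[X]\subseteq\kappa$ is a class of $\sim_T$. Thus $\Gamma_\kappa(A,B)$ is homeomorphic to the order complex of the poset of these pairs. If $G[Z]$ is connected, then $\kappa$ simply consists of all subsets of $A$ of a given size.

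\begin{Example}
Let $G$ be the path with edges $\{1,2\},\{2,3\}$, let $A=\{1,3\}$ and $B=\{2\}$, and let $\kappa$ consist of the singletons in $A$. Then $\Gamma_\kappa(A,B)$ is a pair of disjoint triangles. Its $\widetilde H_0$ accounts for the Koszul relation between $f_{12}$ and $f_{23}$.

If $G=C_3$ and $A=[3]$, then the sizes $|X|=1$ and $|X|=2$ each give a ring of three triangles glued at vertices. These two circles account for the two linear syzygies of $J_G$.
\end{Example}

Let $\MM=\MM(G[Z],A)$ be the complex with basis the pairs $(T,[X])$ for all $T\subseteq Z$ and $X\subseteq A$, placed in degree $|T|$, and with the simplicial boundary map. Then
\begin{equation}\label{cells}
H_r(\MM)=\bigoplus_\kappa\widetilde H_{r-1}(\Gamma_\kappa(A,B);\KK).
\end{equation}
Multiplying all the maps that remove a vertex $v$ from $T$ by a sign depending only on $v$ gives an isomorphic complex. We make such sign changes without further comment.

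Identify $X$ with the monomial $\prod_{v\in X}x_v\prod_{v\in A\setminus X}y_v$, and put $W=Z\setminus T$. The basis elements with first entry $T$ then span
\begin{equation}\label{MW}
M(W)=S_{\one_A}/I(W)\cong S_{\one_{A\setminus W}}\otimes R_W[\one_{A\cap W}].
\end{equation}
Here $I(W)$ is spanned by the multiples of those $f_{uv}$ for which $u,v\in A$ lie in one component of $G[W]$. So $\MM$ is also a cochain complex, with $\MM^j=\bigoplus_{|W|=j}M(W)$ and the simplicial coboundary formed from the projections $M(W)\to M(W\cup\{v\})$.

\medskip
We now construct the resolution. To each vertex $v$ we attach six symbols:
\[
\begin{array}{l|ccccc}
\text{symbol}&1_v&\alpha_v&\xi_v,\ \eta_v&\theta_v&\zeta_v\\ \hline
\text{homological degree}&0&0&1&1&2\\
\text{multidegree}&0&\varepsilon_v&\varepsilon_v&2\varepsilon_v&2\varepsilon_v
\end{array}
\]
A \emph{word} $\omega=\omega_1\cdots\omega_n$ is a choice of one symbol at each vertex, and its degrees are the sums of those of its symbols. Let $U(\omega)$ be the set of $v$ with $\omega_v=\alpha_v$, and $W(\omega)$ the set of $v$ with $\omega_v\in\{\alpha_v,\theta_v\}$. Define the free $S$-module
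\[
\FF=\bigoplus_\omega\bigl(S\otimes_\KK R_{W(\omega)}[\one_{U(\omega)}]\bigr)\,\omega,
\]
where the variables $s_v,t_v$ have multidegree zero. Put $\partial 1_v=\partial\alpha_v=0$ and
\begin{align*}
\partial\xi_v&=x_v1_v-s_v\alpha_v,&\partial\theta_v&=(x_vt_v-y_vs_v)\alpha_v,\\
\partial\eta_v&=y_v1_v-t_v\alpha_v,&\partial\zeta_v&=x_v\eta_v-y_v\xi_v+\theta_v.
\end{align*}
Extend $\partial$ to words by the graded Leibniz rule. In a term where $W(\omega)$ gains the vertex $v$, the coefficient is first carried along $R_W\to R_{W\cup\{v\}}$. Each new $\alpha_v$ comes with one factor $s_v$ or $t_v$, so $\partial$ maps $\FF$ to itself. The operations at different vertices anticommute and $\partial^2\zeta_v=0$, whence $\partial^2=0$.

\begin{Theorem}\label{resolution}
For every graph $G$, the complex $\FF$ is an $\NN^n$-graded free resolution of $S/J_G$.
\end{Theorem}
\begin{proof}
A word $\omega$ of homological degree zero has $U(\omega)=W(\omega)=W$. By Lemma~\ref{pieces}, each $g\in R_W[\one_W]$ corresponds to an element $\overline g\in(S/J_G)_{\one_W}$. Define an $S$-linear map $\mu\colon\FF_0\to S/J_G$ by $\mu(g\omega)=\overline g$. The image of $\mu\partial$ is generated by elements of the forms
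\[
x_v\overline g-\overline{s_vg},\qquad y_v\overline g-\overline{t_vg},\qquad x_v\overline{t_vg}-y_v\overline{s_vg},
\]
and these vanish by the same lemma.

Fix $a\in\NN^n$ with support $Z$. Every word occurring in $\FF_a$ has $W(\omega)\subseteq Z$, and those with $W(\omega)=Z$ span a subcomplex $\LL$. Filter $\FF_a/\LL$ by $|W(\omega)|$. The associated graded complex is a direct sum over the sets $W\subsetneq Z$. If $v\in Z\setminus W$, then the summand for $W$ has as a tensor factor the degree $a_v$ part of the Koszul complex on $x_v,y_v$, with basis $1_v,\xi_v,\eta_v,\zeta_v$. This factor is exact because $a_v>0$. Hence $\LL\to\FF_a$ is a quasi-isomorphism.

Now put $c_v=a_v-1$. Then $\LL$ is the tensor product of the complexes $\LL(C,c,|C|)$ over the components $C$ of $G[Z]$. By Lemma~\ref{koszul}, it has homology only in degree zero, and substitution identifies $H_0(\LL)$ with $R_Z[a]$. Under Lemma~\ref{pieces}, this identification is the map $H_0(\LL)\to(S/J_G)_a$ induced by $\mu$.
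\end{proof}

The main theorem follows by reducing $\FF$ modulo the variables.

\begin{Theorem}\label{hochster}
Let $G$ be a graph on $[n]$ and $a\in\NN^n$. Then $\beta_{i,a}(G)=0$ for all $i$, unless $a=\one_A+2\cdot\one_B$ with $A$ and $B$ disjoint. In that case
\[
\beta_{i,a}(G)=\sum_\kappa\dim_\KK\widetilde H_{i-|B|-1}(\Gamma_\kappa(A,B);\KK).
\]
Equivalently, $\beta_{|a|-j,a}(G)=\dim_\KK H^j(\MM(G[A\cup B],A))$ for all $j$.
\end{Theorem}
\begin{proof}
The space $(\FF\otimes_S\KK)_a$ has a basis consisting of words of multidegree $a$ with monomial coefficients in the $s_v,t_v$. This proves the first assertion.

Given $T\subseteq A\cup B$ and $X\subseteq A$, take at a vertex $v\in T$ the symbol $\xi_v$, $\eta_v$ or $\zeta_v$ according as $v$ lies in $X$, $A\setminus X$ or $B$. At a vertex of $(A\cup B)\setminus T$ take $s_v\alpha_v$, $t_v\alpha_v$ or $\theta_v$ in the same three cases, and elsewhere take $1_v$. Every basis element arises in this way, and $X,X'$ give the same element exactly when $X\sim_TX'$. Each vertex contributes $1$ to the homological degree for lying in $T$ and $1$ for lying in $B$, so this degree is $|T|+|B|$.

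Modulo the variables, the differential is
\[
\xi_v\mapsto-s_v\alpha_v,\qquad\eta_v\mapsto-t_v\alpha_v,\qquad\zeta_v\mapsto\theta_v.
\]
It therefore removes a vertex $v$ from $T$ and keeps $X$. Its sign differs from the simplicial one by a factor depending only on $v$. Thus $\Tor_i^S(S/J_G,\KK)_a\cong H_{i-|B|}(\MM)$, and \eqref{cells} applies. The last assertion holds because $|T|+|B|=|a|-|W|$.
\end{proof}

In particular, $\beta_{i,a}(G)$ depends only on the subgraph induced on the support of $a$. For $B=\emptyset$, the complex $\MM$ is a graded piece of the Koszul complex of $S/J_G$, read topologically as in \cite{Ho} and \cite{BH}. The resolution is what allows a vertex of $B$ to be treated as a single vertex of the simplex.

\begin{Remark}
Like the Taylor resolution, $\FF$ is not minimal. It can be minimized by homological perturbation, as is done for monomial ideals in \cite{Ea,EMO}. Write $\partial=\partial_0+\partial_1$, with $\partial_0$ constant and $\partial_1$ linear in the variables of $S$. A splitting of each $\MM$ gives an inclusion $\iota$ of its homology, a projection $\rho$ onto it, and a homotopy $h$ with $\iota\rho-1=\partial_0h+h\partial_0$. The minimal resolution then has differential $\sum_{r\geq0}\rho\,\partial_1(h\partial_1)^r\iota$. The sum is finite because $h\partial_1$ lowers $|W(\omega)|$.
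\end{Remark}

\section{Topology of the complexes associated to binomial edge ideals}\label{topology}
This section provides the topological input for the applications. Throughout it, $Z=A\cup B$ is the whole vertex set of $G$.

The proof of the following lemma is the moving path argument known from the game of cops and robber, compare \cite{JKT}.

\begin{Lemma}\label{corner}
Let $\ell\geq3$. Suppose that $G$ has an edge and has no induced cycle of length greater than $\ell$. Then there are a vertex $z$ and a nonempty set $Q$ with $z\notin Q$ such that $G[Q]$ is connected, $|Q|\leq\ell-2$ and $N[z]\subseteq N[Q]$.
\end{Lemma}
\begin{proof}
We may assume that $G$ is connected. If a vertex $q$ is adjacent to all others, take $Q=\{q\}$. Otherwise there are pairs $(P,D)$ in which $P=p_1\cdots p_m$ is an induced path with $1\leq m\leq\ell-2$ and $D$ is a component of $G-N[P]$. Choose one with $|D|$ minimal, and then with $m$ minimal. We have $\emptyset\neq N(D)\subseteq N(P)$. By the minimality of $m$, some $y\in N(D)$ has $p_m$ as its only neighbor on $P$.

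Let $Q$ be the induced path $p_1\cdots p_my$ if $m<\ell-2$, and $p_2\cdots p_my$ if $m=\ell-2$. We claim that $N(D)\subseteq N[Q]$. This is clear in the first case. In the second, a vertex $x\in N(D)\setminus N[Q]$ would have $p_1$ as its only neighbor on $P$, and would be distinct from and nonadjacent to $y$. Then $P$ and a shortest path from $x$ to $y$ with interior in $D$ would form an induced cycle of length at least $m+3>\ell$.

By the claim, a component of $G[D\setminus N[Q]]$ would be a component of $G-N[Q]$. It would be smaller than $D$, since $y$ has a neighbor in $D$. Hence $D\subseteq N[Q]$, and any $z\in D$ will do.
\end{proof}

\begin{Theorem}\label{vanishing}
Let $\ell\geq3$, and suppose that $G$ has no induced cycle of length greater than $\ell$. Then $H_r(\MM(G,A))=0$ whenever $(\ell-1)r<|A|$.
\end{Theorem}
\begin{proof}
Put $\lambda=\ell-1$. For $Y\subseteq Z$, let $\MM(G,A;Y)$ be the subcomplex spanned by the pairs with $T\cap Y=\emptyset$. We prove the stronger statement
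\begin{equation}\label{strong}
H_r(\MM(G,A;Y))=0\quad\text{if }\lambda r<|A\setminus Y|
\end{equation}
by induction on $|Z|$. The case $Z=\emptyset$ is trivial. For $v\notin Y$, the quotient of $\MM(G,A;Y)$ by $\MM(G,A;Y\cup\{v\})$ consists of $e$ copies of $\MM'=\MM(G-v,A\setminus\{v\};Y)$ shifted by one, where $e=2$ if $v\in A$ and $e=1$ otherwise. This gives the exact sequence
\begin{equation}\label{les}
\begin{split}
H_r(\MM')^{e}&\to H_r(\MM(G,A;Y\cup\{v\}))\\
&\to H_r(\MM(G,A;Y))\to H_{r-1}(\MM')^{e}.
\end{split}
\end{equation}
Its first three terms show that \eqref{strong} for $Y$ implies \eqref{strong} for $Y\cup\{v\}$. So let $Y=\emptyset$ and $\lambda r<|A|$.

First suppose that there is a vertex $b\notin A$. Let $G'$ be obtained from $G-b$ by making $N(b)$ a clique. Then $\MM(G,A;\{b\})=\MM(G',A)$. An induced cycle of $G'$ of length at least four meets $N(b)$ in at most two vertices, which are then consecutive. It is therefore an induced cycle of $G$, or becomes one after inserting $b$. So the induction hypothesis applies to $G'$ and to $G-b$, and \eqref{les} with $v=b$ gives the result.

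Next suppose that $A=Z$. If $G$ has no edges, then every $\Gamma_\kappa(A,\emptyset)$ is a simplex and we are done. Otherwise take $z$ and $Q$ from Lemma~\ref{corner}, and note that
\begin{equation}\label{count}
\lambda(r-1)<|Z|-1-|Q|.
\end{equation}
We add the vertices of $Q$ to $Y$ one at a time. At each step the last term of \eqref{les} vanishes by \eqref{count}. It thus suffices to show that $H_r(\MM(G,A;Q))=0$.

Fix $q\in Q$, and let $Q\subseteq W\subseteq Z\setminus\{z\}$. Since $N[z]\subseteq N[Q]$, adding $z$ to $W$ adds it to the component containing $Q$ and changes nothing else. By \eqref{MW} and \eqref{CG} with $c=1$, the map $M(W)\to M(W\cup\{z\})$ is onto, and multiplication by $f_{zq}$ identifies its kernel with the space $M(W)$ formed for $A\setminus\{z,q\}$. These identifications commute with the maps that enlarge $W$. Since $\MM(G,A;Q)$ is the mapping cone of the above surjections, we get
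\[
H_r(\MM(G,A;Q))\cong H_{r-1}(\MM(G-z,A\setminus\{z,q\};Q)).
\]
The right side is zero by \eqref{count} and induction.
\end{proof}

In low dimensions one can say more, with no bound on the cycles. The group theoretic step in the next proof is a variant of the known presentations of symmetric groups by the edges of a tree \cite{RTV}.

\begin{Theorem}\label{simply}
Let $G$ be connected and $\Gamma=\Gamma_\kappa(A,B)$.
\begin{enumerate}
\item[(a)] If $|B|=1$ and $|Z|\geq4$, then $\Gamma$ is connected.
\item[(b)] If $B=\emptyset$, $|Z|\geq5$ and $G$ is not a cycle, then $\Gamma$ is simply connected.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Let $B=\{b\}$. The symmetric group $\Sym(A)$ is generated by the transpositions $(uv)$ for which $u,v$ are adjacent or are both adjacent to $b$. For such a transposition and any $z\notin\{u,v,b\}$, we have $X\sim_{\{z\}}(uv)X$. So the two corresponding simplices share a vertex.

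(b) We identify an edge $e=\{u,v\}$ with $(uv)$. The simplices $\Delta_X$ and $\Delta_{eX}$ share the face $Z\setminus e$, and we join their barycenters through the barycenter of this face. A set $X\in\kappa$ and a sequence of edges thus define a path, which we call a \emph{gallery}. As the edges generate $\Sym(Z)$, the space $\Gamma$ is connected.

If $X\sim_{\{z\}}X'$, let $\gamma_z(X,X')$ be the path joining the barycenters of $\Delta_X$ and $\Delta_{X'}$ through their common vertex $z$. Convexity of the simplices gives the following.
\begin{itemize}
\item[$(*)$] A gallery from $X$ to $X'$ whose edges all miss $z$ is homotopic to $\gamma_z(X,X')$. In particular, it is null-homotopic if $X=X'$.
\end{itemize}
Such a gallery exists whenever $X\sim_{\{z\}}X'$. Every loop based at the barycenter of some $\Delta_X$ is homotopic to a product of paths $\gamma_z$: push it into the $1$-skeleton, and reroute each $1$-cell through the barycenter of a maximal simplex containing it. Hence every such loop is homotopic to a closed gallery.

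Let $\Pi$ be the group generated by the edges of $G$, subject to those relations $e_1\cdots e_m=1$ of $\Sym(Z)$ in which some vertex is missed by all the $e_i$. These include $e^2=1$. By $(*)$, the homotopy class of a gallery starting at $X$ depends only on the product of its edges in $\Pi$. We claim that $\Pi=\Sym(Z)$.

Either $G$ is a path, and we put $\Theta=G$, or $G$ has a spanning tree $\Theta$ with a vertex of degree at least three. In the second case each path in $\Theta$ misses a vertex, so each edge of $G$ is, in $\Pi$, a product of edges of $\Theta$. Thus the edges of $\Theta$ generate $\Pi$ in both cases.

Let $z$ be a leaf of $\Theta$ and $u$ its neighbor. The edges of $\Theta-z$ generate a copy of $\Sym(Z\setminus\{z\})$ in $\Pi$. Its subgroup $\Sym(Z\setminus\{z,u\})$ is generated by the edges of $\Theta$ missing $u$ and by the elements $(uv)(uw)(uv)$, where $v,w\neq z$ are distinct neighbors of $u$ in $\Theta$. Each of these commutes with $(uz)$ in $\Pi$, because the relation involves only four vertices. Likewise $((uv)(uz))^3=1$ for such a neighbor $v$. List $Z$ so that it ends with $v,u,z$. The consecutive transpositions then generate $\Pi$ and satisfy the Coxeter relations of $\Sym(Z)$, which proves the claim.

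The class of a closed gallery at $X$ is therefore determined by an element of $\Sym(X)\times\Sym(Z\setminus X)$. This group is generated by transpositions. Each of them has the form $g^{-1}eg$, where $e$ is an edge with $e(gX)=gX$. The corresponding loop is null-homotopic by $(*)$.
\end{proof}

A nonempty set $W$ is a \emph{connected dominating set} if $G[W]$ is connected and $N[W]=Z$. Supersets inherit this property, so the remaining subsets of $Z$ form a simplicial complex $\DD(G)$. The reduction to dominating sets in the next proof is the one used for bold homology by Caputi, Celoria and Collari \cite{CCC}.

\begin{Proposition}\label{domination}
Let $|Z|\geq2$. The direct summand of $\MM(G,Z)$ given by $|X|=1$ has $j$-th cohomology $\widetilde H^{j-2}(\DD(G);\KK)$.
\end{Proposition}
\begin{proof}
The summand has a basis of pairs $(W,v)$ with $v\notin W$ and pairs $(W,C)$ with $C$ a component of $G[W]$. The pairs of the second kind span a subcomplex. The quotient is the sum of the augmented cochain complexes of the simplices on the sets $Z\setminus\{v\}$, so it is exact.

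Inside this subcomplex, the pairs with $N[C]=Z$, for which necessarily $W=C$, span a further subcomplex. Filter the quotient by $|C|$. The piece belonging to $C$ is a shift of the augmented cochain complex of the simplex on the nonempty set $Z\setminus N[C]$, and is exact. What remains is the cochain complex of the simplex on $Z$ relative to $\DD(G)$, with $W$ in degree $|W|$.
\end{proof}

\section{The quadratic strand of binomial edge ideals}\label{strand}
As a first application, we compute the quadratic strand of every graph. The answer involves the following invariant.

\begin{Definition}
Let $L$ be a connected graph with at least one edge. A \emph{position} is an edge $e$ of $L$ together with a labeling of the vertices outside $e$ by the letters $x$ and $y$. A \emph{move} replaces $e=\{u,v\}$ by another edge $\{u,w\}$ and transfers the label of $w$ to $v$. We denote by $\nu(L)$ the number of classes of positions under moves.
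\end{Definition}

\begin{Example}\label{nu}
(a) If $L$ is a tree, then $\nu(L)=\prod_u\deg u$. Indeed, root $L$ at $e$, so that each vertex $u$ has $\deg u-1$ children. Moves preserve the number of children of $u$ labeled $x$. Conversely, the moves $\{u,v\}\to\{u,w\}\to\{u,w'\}\to\{u,v\}$ exchange the labels of $w$ and $w'$. By moving $e$ to $u$, doing this, and moving back, we can exchange the labels of any two children of $u$.

(b) If $L=C_m$, a position is an edge together with a binary word of length $m-2$. Advancing the edge by one step rotates the word by one place. So $\nu(C_m)$ is the number of orbits of these words under rotation by two places. For odd $m$ this is the number of binary necklaces of length $m-2$. Also $\nu(C_3)=2$ and $\nu(C_4)=4$.
\end{Example}

For $D\subseteq[n]$, let $\cn(D)$ be the number of vertices adjacent in $G$ to every vertex of $D$.

\begin{Theorem}\label{quadratic}
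Let $G$ be a graph on $[n]$.
\begin{enumerate}
\item[(a)] Let $a=\one_A+2\cdot\one_B$ with $A,B$ disjoint, and put $Z=A\cup B$. If $G[Z]$ is complete, then $\beta_{|a|-2,a}(G)=0$. Otherwise
\[
\beta_{|a|-2,a}(G)=\sum_D2^{|A\setminus D|}\,\nu(\overline G[D])-
\begin{cases}|A|-1&\text{if }B=\emptyset,\\0&\text{if }B\neq\emptyset,\end{cases}
\]
where $D$ runs over the components of $\overline G[Z]$ with $D\subseteq A$ and $|D|\geq2$.
\item[(b)] For every $i\geq0$,
\[
\begin{split}
\beta_{i,i+2}(G)={}&\sum_D\nu(\overline G[D])\binom{2\cn(D)}{i+2-|D|}\\
&-(i+1)\left(\binom n{i+2}-k_{i+2}(G)\right),
\end{split}
\]
where $D$ runs over the subsets of $[n]$ with $|D|\geq2$ and $\overline G[D]$ connected.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) The complete case is (F1). Otherwise, let $\widetilde\MM$ be the complex $\MM$ formed for the complete graph on $Z$, and let $\EE$ be the kernel of the projection $\MM\to\widetilde\MM$. By (F1) and Theorem~\ref{hochster}, the only cohomology of $\widetilde\MM$ is $H^1$. Its dimension is $|A|-1$ if $B=\emptyset$, and zero otherwise. By (F1) and (F2), the cliques account for the whole linear strand, so $H^1(\MM)=0$. We obtain an exact sequence
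\[
0\to H^1(\widetilde\MM)\to H^2(\EE)\to H^2(\MM)\to0,
\]
and it remains to show that $\dim H^2(\EE)$ is the sum over $D$.

Since $\EE^1=0$, the space $H^2(\EE)$ consists of the cocycles in $\EE^2$. An element of $\EE^2$ is a family $(f_{uv}h_{uv})_{u<v}$. Here $h_{uv}=h_{vu}$ has multidegree $\one_{A\setminus\{u,v\}}$ if $\{u,v\}$ is an edge of $\overline G[A]$, and is zero otherwise. The cocycle condition is
\begin{equation}\label{cocycle}
f_{vw}h_{vw}+f_{wu}h_{wu}+f_{uv}h_{uv}\in I(\{u,v,w\})
\end{equation}
for all distinct $u,v,w\in Z$. It holds automatically if $G[\{u,v,w\}]$ is connected, or if the triple contains no edge of $\overline G[A]$. Three cases remain.

Let $u,v,w\in A$, with $\{v,w\}$ the only edge of $G$ among them. Then $I(\{u,v,w\})$ is the kernel of the substitution $x_w\mapsto x_v$, $y_w\mapsto y_v$. Applying it and canceling $f_{uv}$, we see that \eqref{cocycle} is equivalent to
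\begin{equation}\label{move}
h_{uw}=h_{uv}|_{x_w\mapsto x_v,\;y_w\mapsto y_v}.
\end{equation}

Let $u,v,w\in A$ be pairwise nonadjacent. Then $I(\{u,v,w\})=0$. The same substitutions show that \eqref{cocycle} implies \eqref{move} for every ordering of the triple. The converse follows from $x_uf_{vw}+x_vf_{wu}+x_wf_{uv}=0$ and its analogue for $y$.

Let $u,v\in A$ be nonadjacent and let $w\in B$ be nonadjacent to at least one of them. Again $I(\{u,v,w\})=0$, and \eqref{cocycle} says that $h_{uv}=0$.

Now let $D$ be a component of $\overline G[A]$ with $|D|\geq2$. The coefficients of the $h_{uv}$ with $u,v\in D$ form a function on the pairs consisting of a position on $\overline G[D]$ and a labeling of $A\setminus D$. Condition \eqref{move} says that this function is invariant under moves. Such functions form a space of dimension $2^{|A\setminus D|}\nu(\overline G[D])$. Any position can be moved to any edge of $\overline G[D]$. Hence the third case forces the function to vanish if $\overline G$ has an edge between $D$ and $B$, and it imposes nothing otherwise. This proves (a).

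(b) Sum (a) over all $a$ with $|a|=i+2$. For a fixed $D$, the sets $A\setminus D$ and $B$ range over disjoint sets of common neighbors of $D$. With the weight $2^{|A\setminus D|}z^{|a|}$ they contribute $z^{|D|}(1+2z+z^2)^{\cn(D)}$. The subtracted term occurs once for each $(i+2)$-set that is not a clique.
\end{proof}

For $G=C_4$, the sets $D$ are the two diagonals, and (b) gives the values $9,8,2$ for $i=2,3,4$. We also recover the main theorem of \cite{RSK}, together with the value of the last Betti number.

\begin{Corollary}
Let $n\geq4$. Then $\Tor_i^S(S/J_G,\KK)=0$ for $i>2n-4$. For $i=2n-4$, its dimension is the number of components of $\overline G$ with two vertices. In particular, $\depth S/J_G=4$ if and only if $G=G'*2K_1$ for some $G'$.
\end{Corollary}
\begin{proof}
Suppose that $\beta_{i,a}(G)\neq0$ with $i\geq2n-4$. Then $|A|\geq2$, since otherwise each $\Gamma_\kappa(A,B)$ is a simplex. So $|a|\leq2n-2$. As $i\geq n$, (F2) gives $|a|-i\geq2$. Hence $i=2n-4$, $|A|=2$ and $B=[n]\setminus A$. Now apply Theorem~\ref{quadratic}(a) and the Auslander--Buchsbaum formula.
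\end{proof}

Together with (F2) and Theorem~\ref{quadratic}, the next corollary gives the whole Betti table of a join; cones were treated in \cite{KS}. Since resolutions are tensored under disjoint union, this computes the Betti table of every cograph.

\begin{Corollary}
Let $G_1,G_2$ have $n_1,n_2$ vertices. For $j\geq3$,
\[
\beta_{i,i+j}(G_1*G_2)=\sum_r\binom{2n_2}{i-r}\beta_{r,r+j}(G_1)+\sum_r\binom{2n_1}{i-r}\beta_{r,r+j}(G_2).
\]
\end{Corollary}
\begin{proof}
For any graph and $j\geq3$, (F1) gives $H^j(\MM)=H^j(\EE)$, with $\EE$ as in the proof of Theorem~\ref{quadratic}. The term of $\EE$ at $W$ vanishes if $W$ induces a connected graph, in particular if $W$ meets both factors of the join. So $\EE$ is the direct sum of $2^{|A\cap V(G_2)|}$ copies of the complex $\EE$ of $G_1$ and $2^{|A\cap V(G_1)|}$ copies of that of $G_2$. Now sum over $a$ as in Theorem~\ref{quadratic}(b).
\end{proof}

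\section{Degrees of syzygies and dependence on the field}\label{syz}
We now apply the results of Section~\ref{topology}. Let $c_j(G)$ be the number of induced cycles of length $j$, and $p(G)$ the number of induced paths on three vertices. Let $q(G)$ be the number of $4$-sets inducing a noncomplete graph without isolated vertices.

\begin{Theorem}\label{second}
For every graph $G$ and $j\geq3$,
\[
\beta_{2,j}(G)=\begin{cases}
2k_3(G)&\text{if }j=3,\\
p(G)+q(G)+4c_4(G)&\text{if }j=4,\\
(j-1)\,c_j(G)&\text{if }j\geq5.
\end{cases}
\]
\end{Theorem}
\begin{proof}
The case $j=3$ is (F2). Let $a=\one_A+2\cdot\one_B$ have support $Z$. The minimal resolution for $G[Z]$ is the tensor product of those for its components. So if $G[Z]$ is disconnected, then $\beta_{2,a}(G)\neq0$ forces $G[Z]$ to consist of two disjoint edges and $|a|=4$.

For $|a|=4$ we use Theorem~\ref{quadratic}(a). The degrees with $B\neq\emptyset$ contribute $1$ for each induced path on three vertices. For $B=\emptyset$, six graphs $G[Z]$ have to be considered. By Example~\ref{nu}, two disjoint edges and the path each give $4-3$. The claw and the triangle with a pendant edge each give $2\cdot2-3$. The complete graph minus an edge gives $4\cdot1-3$, and $C_4$ gives $4+4-3=5$.

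Let $|a|\geq5$ and let $G[Z]$ be connected. By Theorem~\ref{hochster}, $\beta_{2,a}(G)$ is computed by the groups $\widetilde H_{1-|B|}$ of nonempty spaces. They vanish trivially if $|B|\geq2$. By Theorem~\ref{simply}, they also vanish in the remaining cases, unless $B=\emptyset$ and $G[Z]$ is a cycle. By (F3), each such cycle contributes $|Z|-1$.
\end{proof}

Let $\tau_i(G)=\sup\{j:\beta_{i,j}(G)\neq0\}$. Although $J_G$ is generated by quadrics, $\tau_2(G)$ can be arbitrarily large. The next theorem shows that it controls all the later degrees.

\begin{Theorem}\label{degrees}
Let $\ell\geq3$, and suppose that $G$ has no induced cycle of length greater than $\ell$. Then $\tau_i(G)\leq(\ell-1)i$ for all $i$. In particular:
\begin{enumerate}
\item[(a)] if $G$ is chordal, then $\tau_i(G)\leq2i$;
\item[(b)] if $G$ is any graph with at least two edges, then $\tau_i(G)\leq i\,(\tau_2(G)-1)$.
\end{enumerate}
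\end{Theorem}
\begin{proof}
If $\beta_{i,a}(G)\neq0$, then Theorems~\ref{hochster} and~\ref{vanishing} give $|A|\leq(\ell-1)(i-|B|)$. Hence $|a|=|A|+2|B|\leq(\ell-1)i$. For (a) take $\ell=3$. For (b) take $\ell=\tau_2(G)$, which is allowed by Theorem~\ref{second}.
\end{proof}

Part (a) was known for closed graphs \cite{SK}. The same bound holds for all Koszul algebras, but $S/J_G$ is not Koszul even for the claw, see \cite{LMMP}. Paths show that (a) is sharp. Disjoint unions of copies of $C_\ell$ show that the slope $\ell-1$ cannot be lowered below $\ell/2$.

We end by showing that, beyond the quadratic strand, no field independent count can replace the homology in Theorem~\ref{hochster}.

\begin{Theorem}\label{field}
The numbers $\beta_{i,i+j}(G)$ with $i\leq2$ or $j\leq2$ do not depend on $\KK$. For every $j\geq3$ and every prime $p$, there is a graph $G$ on some set $[n]$ for which $\beta_{n-j,n}(G)$ is larger in characteristic $p$ than in characteristic zero.
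\end{Theorem}
\begin{proof}
The first assertion follows from (F2) and Theorems~\ref{quadratic} and~\ref{second}.

For the second, take a compact connected polyhedron $\Omega$ in a Euclidean space with $H_{j-2}(\Omega;\mathbb Z)=\mathbb Z/p$. Choose $\delta>0$ such that the $\delta$-neighborhood of $\Omega$ retracts onto $\Omega$. Let $\Sigma$ be a triangulation of $\Omega$ with edges shorter than $\delta/2$, and let $G$ be the complement of its $1$-skeleton.

A face of $\Sigma$ with at least two vertices induces a disconnected subgraph of $G$, so $\Sigma\subseteq\DD(G)$. On the other hand, if $W$ is not dominating or $G[W]$ is disconnected, then any two vertices of $W$ are at distance at most two in $\overline G$. Thus every face of $\DD(G)$ has Euclidean diameter less than $\delta$. The linear extension of the inclusion of the vertices therefore maps $\DD(G)$ into the $\delta$-neighborhood of $\Omega$. It follows that $\Sigma$ is a retract of $\DD(G)$, and $H_{j-2}(\DD(G);\mathbb Z)$ has $p$-torsion.

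By Proposition~\ref{domination} and Theorem~\ref{hochster}, one summand of $\beta_{n-j,n}(G)$ is larger in characteristic $p$ than in characteristic zero. By the universal coefficient theorem, no summand is smaller.
\end{proof}

\end{document}
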